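\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bB}{\mathbf B}
\newcommand{\hr}{\hat{\mathbf r}}
\newcommand{\hth}{\hat{\boldsymbol\theta}}
\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The extent of the harmony in the Kepler and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nucci and Leach ({\it J Math Phys} {\bf 42} (2001) 746--764) used reduction of
order to turn the planar Kepler problem and several of its relatives into a
harmonic oscillator and a conservation law. We determine, in every dimension
$n\geq2$, all analytic positional forces for which this can be done by a change
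of coordinates depending upon one first integral. No symmetry, potential or
form of the integral is assumed. Up to a projective transformation there are
three families: the Kepler--Ermakov systems, the Kepler problem and, in the
plane only, an angle-dependent force which decays as $r^{-3/2}$. In particular
the laws of Newton and Hooke are the only rotationally symmetric ones with this
property in three or more dimensions.
\end{abstract}

\section{Introduction}

The nonlocal symmetries which Krause \cite{Krause} found for the Kepler problem
were shown by Nucci \cite{Nucci} to be point symmetries of the system obtained
when the time is eliminated. Nucci and Leach \cite{NL} carried this reduction
further. With the polar angle as independent variable, $C$ the angular momentum
$L$ and $u=\mu-L^2/r$, the planar problem becomes
\begin{equation}
u''+u=0,\qquad C'=0, \label{1.1}
\end{equation}
and so inherits the algebra $sl(3,\mathbb R)$ of the oscillator. They reached
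the same system from two problems with drag and from the force of Gorringe and
Leach \cite{GL},
\begin{equation}
\ddot\br=-\frac{m(\theta)}{r^2}\,\hr
-\frac{2V'(\theta)\,\hr+V(\theta)\,\hth}{r^{3/2}}. \label{1.2}
\end{equation}

Many examples have since been added. They include the MICZ--Kepler problem
\cite{LN}, an Ermakov system \cite{Toy} and a number of superintegrable
potentials \cite{GN}. The linearisation of Kepler--Ermakov systems on the level
sets of their invariant is due to Athorne \cite{Athorne} and was extended by
Haas and Goedert \cite{HG}. In each of these papers a system is given and a
linearisation is found. The nearest approach to a converse known to us is that
of Bor and Jackman \cite{BJ}. They showed that the planar Kepler orbits of
fixed angular momentum can be straightened by a point transformation and that
those of fixed nonzero energy cannot. They also showed that the laws of Kepler
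and Hooke are the only central laws in the plane whose full family of orbits
has a seven-dimensional group of symmetries.

In this paper we give the complete answer for the equation
\begin{equation}
\ddot\br=F(\br),\qquad \br\in\mathbb R^n,\quad n\geq2. \label{1.3}
\end{equation}
The force need be neither central nor conservative, and both the conserved
quantity and the new coordinates are unknown. We call $F$ {\it harmonious} if
it reduces to an isotropic oscillator and a conservation law in the sense made
precise in Section 2. Our result is the following.

\medskip\noindent
{\it A nonzero analytic force is harmonious if and only if, locally and after a
projective transformation with its accompanying change of time, \eqref{1.3}
is of one of the types}
\begin{align}
&\text{I}: && \ddot x=f(x),\quad \ddot\by=a(x)\by+\mathbf b(x),
   && \by\in\mathbb R^{n-1}, \label{I}\\
&\text{II}: && \ddot\br=-\mu\,Q(\br)^{-3/2}\,\br,
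   && n\geq3, \label{II}\\
&\text{III}: && \ddot\br=-r^{-3/2}\bigl(2V'(\theta)\,\hr+V(\theta)\,\hth\bigr),
   && n=2. \label{III}
\end{align}
{\it Here $f$, $a$ and $V$ are arbitrary scalar functions, $\mathbf b$ is an
arbitrary vector function and $Q$ is a quadratic form of rank at least three.}
\medskip

Type I is the projective normal form of the Kepler--Ermakov systems and
contains the planar Kepler problem. The linearisation of types I and II is
essentially known. That of type III, in which the conserved quantity is the
direction of the Laplace--Runge--Lenz vector, appears to be new. The substance
of the paper is the proof that there is nothing else. We draw upon the
projective dynamics of Appell \cite{Appell,Albouy} and upon the corresponding
systems of Darboux and Painlev\'e \cite{Painleve,AZ}.

In the next section we describe the reduction and perform it for the three
types. In Section 3 a last multiplier shows that each level set of the
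conserved quantity is the zero set of a quadratic first integral, and in
Section 4 we attach a new force to each such set. Section 5 completes the proof
for $n\geq3$, and Sections 6 and 7 treat the plane, which is harder. In Section
8 we apply the result to central forces and to \eqref{1.2}. Section 9 contains
our conclusions.

\section{The reduction of order and the three families}

All data are real analytic, $F$ is not identically zero and we pass to smaller
open sets without comment. We write $v=\dot\br$. The force is harmonious if
there are a function $C(\br,v)$ and functions $\vartheta,u_1,\dots,u_{n-1}$ of
$\br$ and $C$ such that $(\vartheta,\bu,\bu',C)$ are coordinates on an open set
of phase space and \eqref{1.3} becomes
\begin{equation}
\bu''+\bu=0,\qquad C'=0, \label{2.1}
\end{equation}
where the prime denotes $\dd/\dd\vartheta$. Some restriction on the new
variables is unavoidable, for with arbitrary functions of the velocities the
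flow-box theorem would bring every system to this form. Ours is the one natural
to Lie point symmetries: one keeps the coordinates and one further variable,
such as $\dot\theta$, and admits all point transformations of these $n+1$
variables.

The substitution $(\tan\vartheta,\bu/\cos\vartheta)$ turns the solutions of
\eqref{2.1} into straight lines. Also, at a point where $v\cdot\p_v$
annihilated $C$, it would annihilate $\vartheta$, $\bu$ and $\bu'$. Hence $F$
is harmonious precisely when it has a first integral $C$ with
$v\cdot\p_vC\neq0$ and there are local diffeomorphisms $\Phi_c$, analytic in
$c$, which straighten the orbits on $C=c$. Each level set then has the symmetry
algebra $sl(n+1,\mathbb R)$. An element $\eta(\br,C)\cdot\p_\br$ of it gives
the nonlocal symmetry
\begin{equation}
\Bigl(\int\frac{\eta\cdot\p_\br C+\dot\eta\cdot\p_vC}{v\cdot\p_vC}\,\dd t\Bigr)\p_t
+\eta\cdot\p_\br
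\end{equation}
of \eqref{1.3}, the integrand being fixed by the invariance of $C$.

We recall Appell's transformation \cite{Appell,Albouy}. Put $X=(1,\br)$ and
extend $(0,F)$ to a field $\mathcal F$ on $\mathbb R^{n+1}$, homogeneous of
degree $-3$. Then \eqref{1.3} reads $\ddot X\equiv\mathcal F(X)$ modulo $X$,
and this is unchanged by $X\to X/\ell(X)$, $\dd t\to\dd t/\ell(X)^2$ for any
linear form $\ell$. Thus projective transformations act upon positional forces.
They map orbits to orbits and so preserve harmony. In the plane the
transformation $x=\tan\theta$, $y=1/(r\cos\theta)$ identifies type I with
\begin{equation}
\ddot\br=\frac{a_1(\theta)\,\hr+a_2(\theta)\,\hth}{r^3}
+\frac{a_3(\theta)\,\hr}{r^2}, \label{2.3}
\end{equation}
in which the $a_i$ are arbitrary, and type III with
\begin{equation}
\ddot x=T_y,\qquad \ddot y=T_x,\qquad T=h(x)\,y^{-1/2}, \label{2.4}
\end{equation}
where $h(\tan\theta)=2V(\theta)\cos^{1/2}\theta$. When its centre is sent to
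infinity, type II becomes
\begin{equation}
\ddot\bx=0,\qquad \ddot z=g(\bx)^{-3},\qquad \bx\in\mathbb R^{n-1}, \label{2.5}
\end{equation}
where $g^2$ is a multiple of the quadratic polynomial $Q(1,\bx)$. Had $Q$ rank
less than three, $g$ could be taken to depend upon one coordinate and
\eqref{2.5} would be of type I.

For type I we take $C=\dot x^2-2\int f\,\dd x$. On $C=c$ the time is, up to a
constant, a function $\tau(x,c)$, and $\by$ obeys a linear equation in $\tau$.
Let $\by_0$ be a particular solution and $\phi_1,\phi_2$ independent solutions
of $\phi_{\tau\tau}=a\phi$. Then $\Phi_c=(\phi_2,\by-\by_0)/\phi_1$ straightens
the orbits.

For \eqref{2.5} the function $C=g^3\ddot g$ is conserved and $(\bx,z-g/C)$ moves
uniformly. For the Kepler problem this is the map
$\br\to\br/(1-\mu r/L^2)$, given for $n=2$ in \cite{BJ}.

For \eqref{2.4} the quantities $E=\dot x\dot y-T$ and $xE-y\dot x^2$ are
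conserved, the second because $2yT_y=-T$. They are the components of the
Laplace--Runge--Lenz vector. Their ratio, $C=x-y\dot x^2/E$, has
$v\cdot\p_vC=2yT\dot x^2/E^2\neq0$. From $\dd y/\dd x=(E+T)/\dot x^2$ we find
that $w=y^{1/2}$ satisfies $2(x-C)w_x-w=h/E$, whence
\begin{equation}
\frac{\dd}{\dd x}\,\frac{2(x-C)w_x-w}{h(x)}=0.
\end{equation}
This is a linear equation of the second order and is straightened as before.
All three types are therefore harmonious.

Type III is not contained in type I. We shall see in Section 4 that a force of
type I has a nonzero form
$\alpha=k_1\dd x+k_2\dd y+k_3(x\,\dd y-y\,\dd x)$ for which $\alpha(F)\alpha$
is closed. Then $\alpha(F)$ is either homogeneous about some point or a
function of $k_1x+k_2y$. For $h=\mathrm e^x$ it is $\mathrm e^xy^{-3/2}$ times
a nonzero polynomial and is neither.

\section{The last multiplier of the reduced system}

Let $F$ be harmonious. Since $v\cdot\p_vC\neq0$, the hypersurface $C=c$ can be
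written as $K(\br,v;c)=1$, with $K$ homogeneous of degree two in $v$ and
$\p_cK\neq0$. On this hypersurface the vector field
\begin{equation}
S=v\cdot\p_\br+KF\cdot\p_v
\end{equation}
generates the motion. Hence $SK$ vanishes there and, by homogeneity,
everywhere. As $\Div S=F\cdot\p_vK$, the derivative of $SK=0$ with respect to
$c$ is
\begin{equation}
\Div\bigl((\p_cK)S\bigr)=0.
\end{equation}
Thus $\p_cK$ is a Jacobi last multiplier of $S$, and so is
$m=K^{-(n+3)/2}\p_cK$.

Let $\ddot\br+\Gamma(v,v)=0$ describe uniform motion in the coordinates
$\Phi_c$ and let $S_0$ be its vector field. The two motions have the same
orbits, so that
\begin{equation}
\bigl(KF+\Gamma(v,v)\bigr)\wedge v=0,\qquad S_0=S+p\,v\cdot\p_v, \label{3.3}
\end{equation}
with $p$ homogeneous of degree one. Because $mp$ has degree $-n$, the field
$mp\,v\cdot\p_v$ has no divergence, and $m$ is also a multiplier of $S_0$.
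Another is $J^2$, where $J$ is the Jacobian of $\Phi_c$. The ratio of two
multipliers is a first integral. Consequently
\begin{equation}
M=\frac{(\p_cK)^2}{J^4K^{n+3}}\quad\text{satisfies}\quad S_0M=0. \label{3.4}
\end{equation}

We first show that $K$ is a quadratic form. If $n\geq3$, \eqref{3.3} gives
$\Gamma(v,v)\wedge v=0$ in the quotient of $\mathbb R^n$ by $F$. This has
dimension at least two, so in it $\Gamma(v,v)$ is $v$ times a linear form.
Hence $\Gamma(v,v)$ is a multiple of $v$ plus $F$ times a quadratic form, and
by \eqref{3.3} that form is $-K$.

If $n=2$, then $K=N/w$, where $N=v\wedge\Gamma(v,v)$ is cubic and
$w=F\wedge v$. The identities $SK=0$ and $S_0M=0$ are rational in $v$ and so
hold for all $v$. Suppose that $N(F)\neq0$. Then $w=0$ is a component of the
zero set of $M=w^3(\p_cN)^2/(J^4N^5)$ and is invariant under $S_0$. At $v=F$
the equations $S_0w=0$ and $w^2SK=0$ give respectively
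\begin{equation}
\nabla_FF\wedge F=N(F),\qquad \nabla_FF\wedge F=3N(F),
\end{equation}
a contradiction. (The factor three is that of Kasner's theorem on orbits which
start from rest \cite{Kasner}.) Hence $w$ divides $N$, and $K$ is again
quadratic. It follows that $p$ is linear in $v$.

We write $K(\cdot,\cdot)$ for the bilinear form and $KF$ for the one-form
$K(F,\cdot)$, and we show next that $KF$ is closed. Let $X_j$ and $\Xi_j$ be
the coordinates and velocities given by $\Phi_c$, with the axes so chosen that
$\Xi_1$ does not divide $K$. By \eqref{3.4}, $\Xi_1^{2n+2}M$ is a function of
the line $X_j=a_j+b_jX_1$, $j=2,\dots,n$. It is rational on the lines through
any one point. If we label a line by its intersections with two nearby
hyperplanes $X_1=\text{const}$, the function is rational in each label
separately. An analytic function with this property is rational, by Hurwitz's
theorem \cite[Chapter IX]{BM}. Let $D(a,b)$ be the product of the distinct
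irreducible factors of its denominator.

The substitution $a_j=X_j-b_jX_1$ is an invertible polynomial change of
variables. By Gauss's lemma it leaves coprime polynomials coprime, and
square-free polynomials square-free, as polynomials in $b$. On the other hand,
since $n+3>4$, no irreducible factor of $K$ is cancelled completely in
\eqref{3.4}. Therefore $K=\lambda(X)\,\Xi_1^2D^j$, with $j=2$ if $K$ has rank
one and $j=1$ otherwise. Thus $S_0(K/\lambda)=0$. As $S_0K=2pK$, the form
$2p=\dd\log|\lambda|$ is closed. Finally $\Div(J^2S_0)=0$ reads
\begin{equation}
2KF+(n+1)p+\dd\log J^2=0,
\end{equation}
and so $KF$ is closed.

We may now put $2KF=\dd\log U$ and $B=UK$, with $U$ analytic in $c$. The
equation $SK=0$ and the definition of $U$ become
\begin{equation}
(\nabla_vB)(v,v)=0,\qquad \dd U=2BF. \label{3.7}
\end{equation}
We conclude that {\it each hypersurface $C=c$ is the zero set of a first
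integral $B(v,v)-U$ which is quadratic in the velocities.}

\section{Levels and corresponding forces}

It is convenient to admit equations $\nabla_vv=F$ in which $\nabla$ is any
torsion-free connection with a parallel volume form. A solution $(B,U)$ of
\eqref{3.7} with $U\neq0$, taken up to a constant factor, will be called a {\it
level}, and we put $K=B/U$. The first of \eqref{3.7} says that $B$ is a Killing
tensor. A change of time $\dd t\to\mathrm e^{2\phi(\br)}\dd t$ replaces
$\nabla$ by a connection with the same geodesics, $F$ by
$\mathrm e^{-4\phi}F$ and $(B,U)$ by $(\mathrm e^{4\phi}B,U)$. If $\nabla$ is
projectively flat, such a change restores the form \eqref{1.3}, uniquely up to
a projective transformation and a constant factor.

To a level we attach the {\it correspondent}
\begin{equation}
\nabla^*=\nabla-K\otimes F,\qquad F^*=F/U. \label{4.1}
\end{equation}
This is Darboux's inversion \cite{AZ,Painleve} written without a metric. The
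volume form is multiplied by $|U|^{-1/2}$. Along a solution of
$\nabla_vv=\pm F$ the quantity $I=B(v,v)\mp U$ is constant and
$\nabla^*_vv=-IF^*$. The orbits with $I=0$ are therefore geodesics of
$\nabla^*$ and the others are orbits of $\pm F^*$. We call the level {\it flat}
if $\nabla^*$ is projectively flat. By Section 3 a harmonious force has an
analytic family of flat levels with $\p_cK\neq0$.

If $(\tilde B,\tilde U)$ is a second level, substitution in \eqref{3.7} shows
that
\begin{equation}
\bigl(\tilde U(\tilde K-K),\ \tilde U/U\bigr) \label{4.2}
\end{equation}
is a level of $(\nabla^*,F^*)$. It has the same correspondent as
$(\tilde B,\tilde U)$. The choice $(\tilde B,\tilde U)=(0,1)$ shows that the
original system is a correspondent of each of its correspondents.

Suppose that a level of \eqref{1.3} has rank one, $B=\pm\alpha^2$. Then
$(\nabla_v\alpha)(v)=0$, so $\alpha=\omega(X,\dd X)$ for a constant two-form
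$\omega$ on $\mathbb R^{n+1}$, and $\alpha(F)\alpha$ is closed. If $\omega$ is
decomposable, as it must be when $n=2$, a projective transformation makes
$\alpha=\dd x$. Then $U=U(x)$ and $F^x=f(x)$. In the plane the geodesics of
$\nabla^*$ are now given by
\begin{equation}
y''=\pm\bigl(F^y-f(x)y'\bigr)/U(x). \label{4.3}
\end{equation}
An equation $y''=\Omega(x,y,p)$, $p=y'$, can be straightened only if it
satisfies the condition of Lie and Tresse \cite{Tresse},
\begin{equation}
D_x^2\Omega_{pp}-4D_x\Omega_{yp}-\Omega_pD_x\Omega_{pp}+4\Omega_p\Omega_{yp}
-3\Omega_y\Omega_{pp}+6\Omega_{yy}=0, \label{4.4}
\end{equation}
where $D_x=\p_x+p\,\p_y+\Omega\,\p_p$. For \eqref{4.3} this is $F^y_{yy}=0$.
Hence {\it a planar force with a flat level of rank one is of type I.}
Conversely a planar force of type I has the flat levels $(\dd x^2,W+c)$, where
$W'=2f$.

\section{The problem in three or more dimensions}

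Let $n\geq3$. Maps for which $\Gamma$ has the form found in Section 3 were
studied by \v Cech \cite{Cech}; we derive directly what we need. A projectively
flat connection with a parallel volume form has the curvature
$P(Y,Z)X-P(X,Z)Y$ for some symmetric tensor $P$ \cite{NS}. For a flat level
this states that, for all vectors $X$, $Y$ and $Z$,
\begin{multline}
K(X,Z)\nabla_YF-K(Y,Z)\nabla_XF
+\bigl[(\nabla_YK)(X,Z)-(\nabla_XK)(Y,Z)\\
+K(X,F)K(Y,Z)-K(Y,F)K(X,Z)\bigr]F=P(Y,Z)X-P(X,Z)Y. \label{5.1}
\end{multline}
Write $AX=\nabla_XF$ and let $F^\perp$ be the space of covectors which
annihilate $F$. Its dimension is at least two. For $\xi\in F^\perp$ we obtain
from \eqref{5.1}
\begin{equation}
KZ\wedge\xi A=\xi\wedge PZ. \label{5.2}
\end{equation}

Suppose first that some level of the family has rank one, $B=\pm\alpha^2$. For
$Z\in\ker\alpha$, \eqref{5.2} gives $PZ=0$. With $X$ also in $\ker\alpha$,
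\eqref{5.1} reduces to $(\nabla_X\alpha)(Z)=0$. Hence
$\alpha\wedge\dd\alpha=0$, which is $\omega\wedge\omega=0$. By Section 4 we may
take $K=k(x)\dd x^2$ and $F^x=f(x)$. With $Y=Z=\p_x$ and $X\in\ker\dd x$,
\eqref{5.1} now says that $\p F^{y_i}/\p y_j=a\,\delta_{ij}$ for some function
$a$. As there are at least two $y_j$, cross-differentiation shows that
$a=a(x)$. The force is of type I.

Suppose from now on that every level of the family has rank at least two. We
claim that $\xi A\wedge\xi=0$ for all $\xi\in F^\perp$. By \eqref{5.2},
$KZ\wedge\xi A\wedge\xi=0$. If the claim fails, the image of $K$ is spanned by
$\xi$ and $\xi A$ for an open set of $\xi$. Then $n=3$, the image of $K$ is
$F^\perp$ and $AF=\nu F$ for some $\nu$. In particular $KF=0$, so $U$ is
constant and $K$ is a Killing tensor. Also $PF=0$ by \eqref{5.2}. Thus $K$, $P$
and $A$ pass to the two-dimensional quotient by $F$, where we denote the last
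by $\bar A$. There \eqref{5.2} reads
\begin{equation}
P(Y,Z)=K(\bar AY,Z)-(\tr\bar A)K(Y,Z),
\end{equation}
so that $K(\bar AY,Z)$ is symmetric. Differentiation of $KF=0$ gives
$(\nabla_YK)(F,Z)=-K(AY,Z)$, and Killing's equation then gives
$(\nabla_FK)(Y,Z)=2K(AY,Z)$. With $X=F$, \eqref{5.1} becomes
\begin{equation}
P(Y,Z)=-\nu K(Y,Z)-3K(\bar AY,Z).
\end{equation}
The two expressions for $P$ show that $\bar A$ is scalar, and the claim holds
after all.

It follows that $A$ is a multiple of the identity modulo $F$. In affine
coordinates $(\bx,z)$ let $F$ be parallel to $(\mathbf p,1)$. Then
$\p p_i/\p x_j=k\delta_{ij}$ and $\mathbf p_z=-k\mathbf p$ for some $k$, whence
$\p k/\p x_j=0$ and $k_z=-k^2$. So $\mathbf p$ is constant or equals
$(\bx-\bx_0)/(z-z_0)$. The force is parallel or central, and after a projective
transformation
\begin{equation}
\ddot\bx=0,\qquad \ddot z=g(\bx,z)^{-3}.
\end{equation}

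The left side of \eqref{5.1} is now always parallel to $F$. Hence $P=0$ and
$\nabla^*$ is flat. The Hessian of $z$ with respect to $\nabla^*$ is
$H=g^{-3}K$, and $K$ is a Killing tensor of $\nabla^*$ because $SK=0$. In
affine coordinates for $\nabla^*$ the third derivatives of $z$ are therefore
\begin{equation}
H_{ijk}=-g^{-1}\bigl(g_iH_{jk}+g_jH_{ki}+g_kH_{ij}\bigr).
\end{equation}
We proceed as in the theorem of Maschke, Pick and Berwald on quadrics
\cite{NS}. The symmetry of $H_{ijkl}X^iX^j$ in $k$ and $l$ gives
$(\Hess^*g)X\wedge HX=0$ for every $X$. Since $H$ has rank at least two,
$\Hess^*g=\sigma H$ for some function $\sigma$. The symmetry of the third
derivatives of $g$ gives $\dd\sigma\wedge HX=0$, so $\sigma$ depends upon $c$
alone. In the original coordinates the equation $\Hess^*(g-\sigma z)=0$ is
\begin{equation}
N:=g^3\Hess g=(\sigma-g_z)K. \label{5.7}
\end{equation}

If $g_z\equiv\sigma$ for some $c$, then $g$ is affine. Either the force is
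constant or $\ddot g=\sigma g^{-3}$, and with $x=g$ it is of type I.

Otherwise the level is $N(v,v)+g_z=\sigma(c)$. Since $\p_cK\neq0$, $\sigma$ is
not constant and $N(v,v)+g_z$ is a first integral. The terms of its time
derivative which are linear in $v$ give $2NF+\dd g_z=0$. But $NF=\dd g_z$, so
$g_z$ is constant. The cubic terms which contain $\dot z$ are then
$3g^2g_z\dot z\Hess g(v,v)$, so $g_z=0$. What remains is that $g^3\ddot g$ is
constant when $\bx$ moves uniformly. As
\begin{equation}
\frac{\dd^3}{\dd t^3}\,g^2=\frac{2}{g^2}\,\frac{\dd}{\dd t}\bigl(g^3\ddot g\bigr),
\end{equation}
$g^2$ is a quadratic polynomial and we have \eqref{2.5}. Thus {\it for $n\geq3$
a harmonious force is of type I or of type II.}

\section{The problem in the plane}

For $n=2$ the argument from \eqref{5.2} is not available. Instead we pass to
the correspondent of one level of the family, say $c=0$, and show that it is of
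type I. In this section $F$ denotes that correspondent, written in the form
\eqref{1.3}. By \eqref{4.2} it has the flat levels
\begin{equation}
B=c\,(B_1+cB_2+\cdots),\qquad U=1+c\chi+c^2U_2+\cdots,
\end{equation}
with $B_1\neq0$. Both $(B_1,\chi)$ and $(B_2,U_2)$ satisfy \eqref{3.7}.

If $B_1$ has rank one, we may take $B_1=\pm\dd x^2$ and $F^x=f(x)$. The
geodesics of the level satisfy $y''=\pm c(F^y-fy')+O(c^2)$, and the terms of
first order in \eqref{4.4} give $F^y_{yy}=0$. This is type I. We suppose
henceforth that $B_1$ has rank two.

We use the following classical facts (see \cite{BMM}). If $B$ is a
nondegenerate Killing tensor on a surface and $\Delta$ is its determinant
relative to the parallel area form, the metric $B/\Delta^2$ has the geodesics
of the connection. A metric on a surface is projectively flat if and only if
its curvature is constant. In the flat plane $B$ is a constant quadratic form
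$\bB$ in the components of $X\times\dd X$, where $X=(1,x,y)$. In that case
$\Delta=(\operatorname{adj}\bB)(X,X)$, and $B/\Delta^2$ has the curvature
$\det\bB$.

We apply the first fact to the level $(K,-1/U)$ of \eqref{4.1}, for which the
determinant is $\Delta/U$. After a change of time the correspondent is the
system with the Lagrangian
\begin{equation}
\mathsf g(v,v)-1/U,\qquad \mathsf g=UB/\Delta^2. \label{6.2}
\end{equation}
The level is flat exactly when $\mathsf g$ has constant curvature. In the
metric $B/\Delta^2$ the gradient of $U$ is $2\Delta^2F$, and the formula for a
conformal change gives that curvature as
\begin{equation}
\kappa=\frac{\det\bB}{U}-\frac{\Delta^2\Div F+\frac12\Delta F(\Delta)}{U^2}
+\frac{\Delta^2F(U)}{U^3}, \label{6.3}
\end{equation}
where $F(\cdot)$ is the derivative along $F$.

Put $\Delta=c^2\Delta_1(1+c\eta+\cdots)$, so that $\eta=\tr(B_1^{-1}B_2)$, and
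$\det\bB=c^3(\kappa_1+c\kappa_2+\cdots)$. Let $\Box$ be the Laplacian of
$B_1/\Delta_1^2$ and $\langle\,,\rangle$ the scalar product of gradients. The
coefficients of $c^4$ and $c^5$ in \eqref{6.3} must be constant, that is,
\begin{gather}
\Box\chi+2\kappa_1\chi=\text{const}, \label{6.4}\\
\kappa_1(\chi^2-U_2)-\kappa_2\chi+(\chi-\eta)\Box\chi
-\tfrac14\langle\eta,\chi\rangle+\tfrac12\langle\chi,\chi\rangle
=\text{const}. \label{6.5}
\end{gather}
We note that $\dd\chi=2B_1F\neq0$.

\medskip\noindent{\it The case $\kappa_1=0$.}
Here $\pm\Delta_1$ is the square of an affine function, whose zero line we send
to infinity. Then $B_1$ has constant coefficients. After a change in the sign
of $c$ if necessary, $B_1=\dd s\,\dd u$ with $s$ and $u$ affine coordinates,
real or complex conjugate. We have $\ddot s=\chi_u$, $\ddot u=\chi_s$ and, by
\eqref{6.4}, $\chi=asu+\phi(s)+\psi(u)$ with $a$ constant. Equation \eqref{6.5}
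becomes
\begin{equation}
\chi_s\chi_u-\tfrac14(\eta_s\chi_u+\eta_u\chi_s)-2a\eta+k\chi=\text{const}
\label{6.6}
\end{equation}
for a constant $k$. The function $\eta$ is a combination of $1$, $s$, $u$ and
$su$, and the last comes only from the term of $B_2$ in $\Lambda^2$, where
$\Lambda=s\,\dd u-u\,\dd s$. The mixed derivative of \eqref{6.6} therefore
shows that $\phi''(s)\psi''(u)$ is constant.

If just one of these factors vanishes, the coordinates are real and the
equations of motion are of type I as they stand. Otherwise both factors are
constant and $F$ is affine. It is of type I if its matrix $\mathsf M$ has a
real eigenvalue. If there were none, we could take $F=\mathsf M\br$, and
$\Lambda(F)\Lambda$ would not be closed. Since $B_2F$ is closed, $\Lambda^2$
would be absent from $B_2$. The quadratic terms of \eqref{6.6} would then give
$\mathsf M^2=-k\mathsf M$, so that $\mathsf M$ would be scalar, a
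contradiction.

\medskip\noindent{\it The case $\kappa_1\neq0$.}
We show that this does not occur. We may rescale $c$, multiply $(B,U)$ by
$1+\varepsilon c$ and replace $c$ by $c+\varepsilon'c^2$. In this way we
arrange that $\kappa_1=1$, $\Box\chi=-2\chi$ and $\kappa_2=0$. After a complex
unimodular change of $X$ the matrix $\bB_1$ is the identity, the metric is that
of the unit sphere and $\bB_2$ is traceless. We parametrise the sphere by
\begin{equation}
\bfe(s,u)/\delta,\qquad \bfe(s,u)=\bigl(1-su,\ i(1+su),\ s+u\bigr),\qquad
\delta=s-u.
\end{equation}
The metric is $4\,\dd s\,\dd u/\delta^2$ and $\Box=\delta^2\p_s\p_u$. Define
the quartic $R(u)=-\frac12\bB_2\bigl(\bfe(u,u),\bfe(u,u)\bigr)$, whose argument
is $u$ unless it is shown. Direct evaluation gives
\begin{equation}
\eta=\frac{2R}{\delta^2}+\frac{R'}{\delta}+\frac{R''}{6},\qquad
\Box\eta=-6\eta,
\end{equation}
and $\dd U_2=B_2B_1^{-1}\dd\chi$ reads
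\begin{equation}
\p_sU_2=\tfrac12\eta\chi_s+\frac{R(u)}{\delta^2}\chi_u,\qquad
\p_uU_2=\tfrac12\eta\chi_u+\frac{R(s)}{\delta^2}\chi_s. \label{6.9}
\end{equation}

The equation $\Box\chi=-2\chi$ implies that
$a=\delta^{-2}(\delta^2\chi_s)_s$ is independent of $u$. With
$a=\phi'''(s)$ it integrates to
\begin{equation}
\begin{gathered}
\chi_s=-\frac{2w}{\delta^2},\qquad
\chi=w_u+\frac{2w}{\delta}=\phi'+\psi'-\frac{2(\phi-\psi)}{\delta},\\
w=\psi(u)-\phi(s)+\delta\phi'(s)-\tfrac12\delta^2\phi''(s).
\end{gathered}\label{6.10}
\end{equation}
Equation \eqref{6.5} and its derivative with respect to $s$ are
\begin{gather}
U_2+\chi^2-2\eta\chi+\tfrac18\delta^2(\eta_s\chi_u+\eta_u\chi_s)
-\tfrac12\delta^2\chi_s\chi_u=\text{const}, \label{6.11}\\
\bigl(3\chi-\tfrac94\eta\bigr)\chi_s-\tfrac94\eta_s\chi
+\tfrac32R\delta^{-2}\chi_u
-\tfrac12a\delta^2\bigl(\chi_u-\tfrac14\eta_u\bigr)=0. \label{6.12}
\end{gather}
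When \eqref{6.12} is divided by $\delta^2$ and \eqref{6.10} is used, the left
side is an exact derivative with respect to $u$. We obtain the Riccati equation
\begin{equation}
\tfrac32Rw_u+\Bigl(\tfrac34R'+\frac{6R}{\delta}\Bigr)w-3w^2
-\tfrac12a\delta^4\bigl(\chi-\tfrac14\eta\bigr)=k(s)\,\delta^4. \label{6.13}
\end{equation}

Let $R=0$. Then $\eta=0$, $U_2$ is constant and \eqref{6.11}--\eqref{6.13}
become
\begin{equation}
\delta^2\chi_s\chi_u=2(\chi^2-e),\qquad 6\chi\chi_s=a\delta^2\chi_u,\qquad
3\chi_s^2=-2a\chi-4k,
\end{equation}
with $e$ constant. They give $3a\chi^2+4k\chi-ae=0$. Neither $\chi_s$ nor
$\chi_u$ vanishes identically, since $\Box\chi=-2\chi\neq0$. As $\chi$ depends
upon $u$, we have $a=k=0$ and then $\chi_s=0$, a contradiction.

Let $R\neq0$. The derivative of \eqref{6.13} with respect to $s$ shows that,
for each $s$,
\begin{equation}
\delta^5(a'\delta+4a)\,\psi'+2(a'\delta^5+6R)\,\psi
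\quad\text{is a rational function of }u.
\end{equation}
If $a=0$, then $\psi$ is rational. If $a\neq0$, the ratio of the second
coefficient to the first has, for general $s$, a pole of order five at $u=s$
and at most one other pole, which is simple. Two values of $s$ therefore give
independent equations, and again $\psi$ is rational. By symmetry so is $\phi$.

We may now let $u$ tend to $s$ in \eqref{6.13}. Only $6Rw/\delta$ can be
singular, so $w(s,s)=0$ and $\phi=\psi$. This function is not a polynomial of
degree at most two, for then $\chi$ would vanish. A rotation of the sphere acts
upon $s$ and $u$ by one M\"obius transformation and upon $\phi\,\p_s$ as a
vector field. We may therefore suppose that $\phi$ has a finite pole, $u_0$.
The pole is simple, since otherwise nothing in \eqref{6.13} could cancel $w^2$.
If its residue is $\rho$, the coefficient of $(u-u_0)^{-2}$ in \eqref{6.13}
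gives
\begin{equation}
\phi'''(s)\,(s-u_0)^4=3R(u_0)+6\rho.
\end{equation}
The left side tends to $-6\rho$ as $s\to u_0$, so $R(u_0)=-4\rho\neq0$. In the
compatibility condition of \eqref{6.9} the term $R(u)\chi_{uu}/\delta^2$ then
has a pole of order four at $u=u_0$, while no other term has one of order
greater than three. This is again a contradiction.

We conclude that {\it in the plane the correspondent of a level of the family
is of type I.}

\section{The problem in the plane: further considerations}

By Sections 4 and 6 every harmonious planar force is the correspondent, $F^*$,
of a flat level $(B,U)$ of some force $F$ of type I. It remains to list these
correspondents. By \eqref{4.2}, $F^*$ is of type I whenever $F$ has a flat
level for which $\tilde K-K$ has rank one. The level $(0,1)$ thus disposes of
the case in which $B$ has rank one. We take $F$ in the form \eqref{I}, put
$W'=2f$ and suppose that
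\begin{equation}
B=A\,\dd y^2+2\beta\,\dd x\,\dd y+\gamma\,\dd x^2
\end{equation}
has rank two. Killing's equations are
$A_y=A_x+2\beta_y=2\beta_x+\gamma_y=\gamma_x=0$.

Let $A=0$. Then $B$ is the product of $\dd x$ and another form
$\omega(X,\dd X)$. A projective transformation which preserves the pencil
$x=\text{const}$, and hence the form \eqref{I}, makes $B=\dd x\,\dd y$. By
\eqref{3.7}, $U=f(x)y+m(x)$. If $f=0$, the shear $y\to y+x$ preserves $F$ and
produces the flat level $(B+\dd x^2,U)$, so $F^*$ is of type I. If $f\neq0$,
the metric $U\dd x\,\dd y$ has constant curvature only if $f'm-fm'$ is a
constant multiple of $U^3$. The multiple must be zero, and after a translation
$U=f(x)y$. In the coordinates $X=\int f\,\dd x$ and $Y=y^2$ the Lagrangian
\eqref{6.2} is a multiple of $\dot X\dot Y+h(X)Y^{-1/2}$. This is \eqref{2.4},
and $F^*$ is of type III.

Let $A\neq0$. We may take $A>0$. By Killing's equations we can define $\zeta$,
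affine in $y$, by $\dd\zeta=A^{-3/2}(A\,\dd y+\beta\,\dd x)$, and
$q=\gamma-\beta^2/A$ is a polynomial in $\zeta$ alone, of degree at most two.
Then
\begin{equation}
B=A^2\dd\zeta^2+q(\zeta)\,\dd x^2,\qquad
\dd U=2A^2F(\zeta)\,\dd\zeta+2qf\,\dd x.
\end{equation}
Hence $U=q(\zeta)W(x)+G(\zeta)$. Since $F(\zeta)$ is affine in $y$, $G$ is also
a polynomial of degree at most two. With $\dd s=\dd x/A$ and $Z=G/q$,
\eqref{6.2} becomes
\begin{equation}
\mathsf g=(W+Z)\Bigl(\frac{\dd\zeta^2}{q}+\dd s^2\Bigr),\qquad U=q\,(W+Z).
\label{7.3}
\end{equation}
There are three possibilities.

First let $Z$ be constant. The flat level $(\dd x^2,W+Z)$ has
$\tilde K-K=-A^2\dd\zeta^2/U$, and $F^*$ is of type I.

Next let $W$ be constant and $Z$ not. We absorb $W$ into $Z$, so that $U=G$,
and $G$ is not constant because $F\neq0$. Now $\dot x$ is conserved, and the
orbits of $\pm F$ satisfy $\zeta_s^2+q=k_1G+k_2$, the level being $k_2=0$. With
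$\dd w=|G|^{-1/2}\dd\zeta$ we have
\begin{equation}
w_{ss}=\frac12\,\frac{\dd}{\dd w}\,\frac{k_2-q}{|G|}. \label{7.4}
\end{equation}
By \eqref{4.4} the nonconstant function $q/G$ is a polynomial of degree at most
two in $w$. Thus $w$ is algebraic in $\zeta$, which excludes a $G$ of degree
two. So $G$ is of degree one and may be taken proportional to $w^2$, and $q/G$
is even in $w$. Equation \eqref{7.4} is then the Ermakov--Pinney equation
$w_{ss}+\nu w=kw^{-3}$, with $\nu$ fixed and $k$ proportional to $k_2$. Let
$\phi_1,\phi_2$ be independent solutions for $k=0$. In the straightening
coordinates $(X,Y)=(\phi_2,w)/\phi_1$ the orbits satisfy
$Y_{XX}=\text{const}\cdot Y^{-3}$. As $F^*$ is parallel to $\p_Y$, it is a
multiple of $Y^{-3}\p_Y$, which is of type I with $x=Y$.

Finally let neither be constant. Put $\lambda=W+Z$ and
$\dd\sigma^2=\dd\zeta^2/q$, where $\sigma$ may be imaginary. The curvature of
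\eqref{7.3} satisfies
$\lambda(W_{ss}+Z_{\sigma\sigma})-W_s^2-Z_\sigma^2=-2\kappa\lambda^3$. At fixed
$s$ this is a linear equation for $Z_\sigma^2$ as a function of $Z$, with the
solution
\begin{equation}
Z_\sigma^2=-4\kappa\lambda^3+\nu(s)\lambda^2+2W_{ss}\lambda-W_s^2. \label{7.5}
\end{equation}
Since $Z_\sigma^2=(G'q-Gq')^2/q^3$, the polynomial $(G'q-Gq')^2$ is a cubic
form in $G$ and $q$.

If the rational function $Z(\zeta)$ has degree one, then after a translation of
$\zeta$ the span of $G$ and $q$ is that of $\{1,\zeta\}$ or of
$\{\zeta,\zeta^2\}$. Suppose that it has degree two. The zeros of
$(G'q-Gq')^2$, regarded as a binary sextic, are the two critical points of $Z$
and the point at infinity, each taken twice. The zeros of a cubic form in $G$
and $q$ are invariant under the involution which exchanges the sheets of $Z$.
That involution therefore fixes infinity, and after a translation the span is
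that of $\{1,\zeta^2\}$.

We are free to choose $q$ within the span. Indeed, by \eqref{4.2} we obtain the
same $F^*$ if we first replace $F$ by the correspondent of $(\dd x^2,W+c)$.
This preserves the form of \eqref{7.3}, with
\begin{equation}
(q,\ G,\ W,\ \dd s^2)\ \longrightarrow\
\Bigl(cq-G,\ q,\ -\frac1{W+c},\ \frac{\dd s^2}{W+c}\Bigr),
\end{equation}
where $s$ too may now be imaginary. We take $q$ to be constant if the span
contains the constants and proportional to $\zeta$ if it does not. After a
constant is moved from $Z$ to $W$, either $Z=k\sigma$ with $q$ constant, or
$Z=k\sigma^2$ with $q$ constant or proportional to $\sigma^2$.

If $Z=k\sigma$, \eqref{7.5} gives $W_s^2=-k^2$. Then $\mathsf g$ is a multiple
of $\dd X\,\dd Y$, with $X=\lambda^2$ and $Y=Z-W$, and $U$ depends upon $X$
alone. Hence $\ddot X=0$ and $\ddot Y=b(X)$, which is of type I.

If $Z=k\sigma^2$, \eqref{7.5} gives $W_s^2=4kW$, so that we may take $W=ks^2$.
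Then $\mathsf g$ is a multiple of $\dd X^2+\dd Y^2$, with $X=\sigma^2-s^2$ and
$Y=2\sigma s$, and one of $Y$ and $iY$ is real. The function $1/U$ is a
multiple of $(\sigma^2+s^2)^{-1}=(X^2+Y^2)^{-1/2}$ or of
$\sigma^{-2}(\sigma^2+s^2)^{-1}$. In the first case the force is central and
homogeneous of degree $-2$ in $(X,Y)$, and in the second it is homogeneous of
degree $-3$. Both are contained in \eqref{2.3}.

Thus {\it a harmonious planar force is of type I or of type III}, and the proof
of the result stated in the Introduction is complete.

\section{Central forces and an angle-dependent example}

Let $F=\psi(r)\br$ be harmonious. Type II keeps its form in every affine chart
with the centre as origin and gives Newton's law. The lines of force of
\eqref{2.4} are straight only if $h$ is constant or proportional to
$|x-x_0|^{-1/2}$, and both of these forces are also of type I.

For type I write $x=m/\ell$, with $m$ and $\ell$ affine in $\br$. If they do
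not both vanish at the origin, we may take $m(0)=0$ and $\ell(0)=1$. The first
of \eqref{I} is then $\ell^3\psi x=f(x)$. So $\psi$ is constant along some
direction or is homogeneous about a point other than the origin, and being a
function of $r$ it is constant. If both vanish and $n\geq3$, the force in
\eqref{I} has a fixed direction. Then $a=0$ and $\ell^3\psi$ is again a
function of $x$, which is now impossible. If both vanish and $n=2$, we have
\eqref{2.3}. Consequently {\it the harmonious forces $\psi(r)\br$ are}
\begin{equation}
k\,\br,\qquad \frac{k\,\hr}{r^2}\qquad\text{\it and, for $n=2$ only,}\qquad
\Bigl(\frac{k}{r^2}+\frac{k'}{r^3}\Bigr)\hr.
\end{equation}

The force \eqref{1.2} is the sum of one of type I and one of type III. The sum
need not be harmonious. Take $m=\mu\neq0$ constant and $V\neq0$, which includes
the potential of Sen \cite{Sen}. The condition that $BF$ be closed separates
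into integral and half-integral powers of $r$. Hence $B$ belongs to a quadratic
integral of the Kepler problem and is a combination of $|v|^2$, $L^2$ and the
products $L\,\bfe\cdot v$ with $\bfe$ constant. The only such tensor of rank
one is $L^2$, for which $BF$ is not closed. This excludes type I.

Type III has two levels whose tensors share a real linear factor and whose
functions $U$ have a ratio which is constant along the lines annihilated by
that factor. Here the factor would be $L$ and the levels would be
\begin{equation}
B_j=L\,\bfe_j\cdot v,\qquad
U_j=-2r^{1/2}V\,\bfe_j\cdot\hr+\mu\,\bfe_j\cdot\hth+k_j,\qquad j=1,2.
\end{equation}
Their ratio is independent of $r$ only if
$\mu\,\bfe_1\wedge\bfe_2=(k_1\bfe_2-k_2\bfe_1)\cdot\hr$, which requires
$\mu=0$. There is no conflict with \cite{NL}, where the dependent variable for
\eqref{1.2} contains the angular momentum, which is not conserved. Our result
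shows that for this force no functions of the position and one first integral
could serve instead.

\section{Conclusions and observations}

We have determined all positional forces which reduce to \eqref{2.1} and so
carry $sl(n+1,\mathbb R)$ on each level set of a first integral. In three or
more dimensions the Kepler problem, with an arbitrary quadratic form in place
of $r^2$, is the only one whose linearity is not made evident by a projective
transformation. In the plane the Kepler problem belongs to the evident family,
and the exceptional place is taken by \eqref{III}.

Harmony is unaffected by a change of time which depends upon position. The
classification therefore applies to positional forces on spaces of constant
curvature. It also applies to $\ddot\br=F+\dot\phi\,\dot\br$ with
$\phi=\phi(\br)$, which is harmonious exactly when $\mathrm e^{-2\phi}F$ is.
The generalised problem with drag of \cite{NL} is of this kind, with
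$\mathrm e^{-2\phi}F$ the Newtonian force.

Forces which are linear in the velocity, such as the drag in Danby's problem
treated in \cite{NL} and the monopole term of \cite{LN}, lie outside the
classification. For them the equation $SK=0$ acquires further terms, and the
argument of Section 3 would have to be replaced.

\end{document}
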